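\documentclass[a4paper, 10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\heck}{\mathcal{H}}
\newcommand{\Ld}{\mathcal{L}}
\newcommand{\Rd}{\mathcal{R}}
\newcommand{\Dd}{\mathcal{D}}
\DeclareMathOperator{\sh}{sh}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A Short Proof of the Cellularity of the $p$-Canonical Basis\\ for Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

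\begin{abstract}
We give a short proof of Jensen's theorem that the $p$-canonical basis of the
Hecke algebra of a symmetric group is cellular. We also recover his two companion
results: the two-sided $p$-cell preorder in type $A$ is the dominance order, and
Property A holds for the $p$-cells of every finite Weyl group. The only inputs are
four basic properties of the basis and textbook facts about tableaux.
\end{abstract}

\tableofcontents

\section{Introduction}

The characters of the indecomposable objects in the Hecke category over a field of
characteristic $p$ form the $p$-canonical basis of the Hecke algebra (see \cite{JW}).
For $p = 0$ this is the Kazhdan--Lusztig basis (see \cite{KL, EW}). For symmetric
groups and $p > 0$, the two bases can differ even inside a cell module (see \cite{LM}).

Jensen proved in \cite{Je2} that the $p$-canonical basis of the Hecke algebra of
$S_n$ is nevertheless cellular in the sense of \cite{GL}. The labelling is given by
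the Robinson--Schensted correspondence, and partitions are ordered by dominance.
His proof has three parts. The first is Property A: distinct left $p$-cells in one
two-sided $p$-cell are incomparable. Following \cite{KM}, he obtains it from the
Perron--Frobenius theorem, an idempotent constructed as a limit, and the structure
of non-negative idempotent matrices. The second is the determination of the
two-sided preorder, which he bases on the Kazhdan--Lusztig case \cite{Ge}. The third
is the theory of star operations and $p$-cells in type $A$ developed in \cite{Je1}.

The closest later work is by Pylyavskyy \cite{Py}. He works at $v = 1$, under weaker
positivity axioms than ours, and obtains the cells, their order and Property A
for $S_n$. He treats star operations by a short positivity argument. He then
separates left cells using Vogan's generalized $\tau$-invariant, and identifies the
cell modules with Specht modules by means of quasisymmetric functions, before
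turning to the order.

In this paper we prove all three parts directly over $\Z[v, v^{-1}]$. Two observations
make the proof short.
\begin{itemize}
\item Property A follows from comparing the diagonal entries of $LM$ and $ML$, where
      $L$ and $M$ are the commuting matrices of $h \mapsto ah$ and $h \mapsto aha$,
      and $a$ is the sum of all basis elements.
\item A two-sided relation factors as $x \le_L z \le_R y$. For suitable representatives
      $x$ and $y$, the two descent sets of $z$ force its shape to lie between the
      shapes of $x$ and $y$.
\end{itemize}
Neither step requires knowing what the left cells are. Once they are in place, a
single sequence of star operations determines a left cell together with its structure
constants, and cellularity follows (Theorem~\ref{thmMain}). We use no eigenvalues,
limits, semisimplicity, Specht modules or generalized $\tau$-invariants, and we
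quote no result about Kazhdan--Lusztig cells or $p$-cells.

\subsection{Structure of the Paper}

\begin{description}
\item[Section \ref{secBack}] We list the four properties of the $p$-canonical basis
      that are needed and relate the cell preorders to descent sets.
\item[Section \ref{secA}] We establish Property A for finite Weyl groups.
\item[Section \ref{secSn}] We specialize to $S_n$, treat star operations, determine the
      two-sided preorder and verify the axioms of a cell datum.
\end{description}

\subsection{Acknowledgements}

The results on $p$-cells proved here are Jensen's \cite{Je1, Je2}. Our contribution is
the proofs of Theorems~\ref{thmA} and~\ref{thmOrder} and the short route that results
from them. The other ingredients are known, and we prove them for completeness.
Lemma~\ref{lemDesc} is standard (see \cite[\S3.1]{Je1} and \cite[\S2]{Py}). Star operations
are due to Kazhdan and Lusztig \cite{KL}, and the proof of Lemma~\ref{lemStar} is a version
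over $\Z[v, v^{-1}]$ of the argument in \cite[Lemmas 3.1 and 3.2]{Py}. Lemma~\ref{lemYoung}
is the classical triangularity of Kostka numbers. Moving a left cell to a superstandard
tableau, as in Proposition~\ref{propCells}, goes back to \cite[\S5]{KL} and \cite{Ar}.
The sum of all basis elements already appears in \cite{KM}. Our comparison with \cite{Py}
covers that paper up to the statement of its Theorem~3.11; we have not seen the proof
of that theorem.

\section{Background}
\label{secBack}

\subsection{The Hecke Algebra}

Let $(W, S)$ be a finite Weyl group with length function $l$ and Bruhat order $\le$.
We write $\Ld(w)$ and $\Rd(w)$ for the left and right descent sets of $w \in W$.
Put $\A = \Z[v, v^{-1}]$ and $\A^+ = \Z_{\ge 0}[v, v^{-1}]$.

The Hecke algebra $\heck$ has an $\A$-basis $\{H_w\}_{w \in W}$. It satisfies
$H_s^2 = (v^{-1} - v) H_s + 1$ for $s \in S$, and $H_x H_y = H_{xy}$ whenever
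$l(xy) = l(x) + l(y)$. We denote by $\iota$ the $\A$-linear anti-involution
$H_w \mapsto H_{w^{-1}}$. The elements $b_s = H_s + v$ for $s \in S$ satisfy
$b_s^2 = (v + v^{-1}) b_s$, and expanding both sides shows that
\begin{equation}
\label{eqBraid}
   b_s b_t b_s - b_s = b_t b_s b_t - b_t \qquad \text{if $st$ has order $3$.}
\end{equation}

\subsection{The \texorpdfstring{$p$}{p}-Canonical Basis and Its Cells}

Let $p$ be a prime or zero, and let $b_w = {}^p\underline{H}_w$ for $w \in W$ be the
$p$-canonical basis, defined as in \cite{JW, Je2}. For $w = s \in S$ this is the element
$b_s$ above. We need only the following properties (see
\cite[Proposition 4.2 and Lemma 4.3]{JW}).

\begin{prop}
\label{propBasic}
For all $x, y \in W$:
\begin{enumerate}
\item $b_x \in H_x + \sum_{z < x} \A H_z$,
\item $\iota(b_x) = b_{x^{-1}}$,
\item $b_x b_y \in \sum_{z \in W} \A^+ b_z$,
\item $b_s b_x = (v + v^{-1}) b_x$ for every $s \in \Ld(x)$.
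\end{enumerate}
\end{prop}

By (ii), every statement about multiplication on one side has a mirror image on the other.
Part (i) gives
\begin{equation}
\label{eqUp}
   b_w b_s \in b_{ws} + \sum_{l(z) \le l(w)} \A b_z \qquad \text{if } ws > w.
\end{equation}

\begin{defn}
Let $[h : b_x]$ be the coefficient of $b_x$ in $h \in \heck$. We say that $b_x$
\emph{occurs} in $h$ if this coefficient is non-zero. Write $x \le_L y$, $x \le_R y$ or
$x \le_{LR} y$ if $b_x$ occurs in an element of the form $h b_y$, $b_y h$ or $h b_y h'$,
respectively, with $h, h' \in \heck$.
\end{defn}

By linearity, $h$ and $h'$ may be taken to be basis elements. Products of basis
elements involve no cancellation, by (iii), so the three relations are preorders.
The associated equivalence relations are written $\sim_L$, $\sim_R$ and $\sim_{LR}$.
Their classes are the left, right and two-sided \emph{$p$-cells}.

\begin{lem}
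\label{lemDesc}
For $s \in S$, the span $V_s$ of $\{b_w \mid s \in \Rd(w)\}$ is a left ideal
containing $b_s$. Consequently, $x \le_L y$ implies $\Rd(x) \supseteq \Rd(y)$, and
$x \le_R y$ implies $\Ld(x) \supseteq \Ld(y)$.
\end{lem}

\begin{proof}
We show that $V_s$ equals the left ideal $E = \{h \mid h b_s = (v + v^{-1}) h\}$.
The mirror image of Proposition~\ref{propBasic}(iv) gives $V_s \subseteq E$. If the inclusion
were strict, $E$ would contain some $h \ne 0$ involving only elements $b_w$ with $ws > w$.
Choose $w$ of maximal length such that $b_w$ occurs in $h$. By \eqref{eqUp}, $b_{ws}$ occurs
in $h b_s$. It does not occur in $h$, which contradicts $h \in E$.
\end{proof}

\section{Incomparability of Left \texorpdfstring{$p$}{p}-Cells in a Two-Sided
\texorpdfstring{$p$}{p}-Cell}
\label{secA}

This section applies to any finite Weyl group. For the Kazhdan--Lusztig basis, the
following result is due to Lusztig \cite{Lu}.

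\begin{thm}[Property A]
\label{thmA}
If $x \le_L y$ and $y \le_{LR} x$, then $x \sim_L y$. The same holds for right $p$-cells.
\end{thm}

\begin{proof}
Put $a = \sum_{w \in W} b_w$. Let $L$ and $M$ be the matrices of the commuting
operators $h \mapsto ah$ and $h \mapsto aha$, so that
\[ L_{z,w} = [a b_w : b_z], \qquad M_{z,w} = [a b_w a : b_z]. \]
By Proposition~\ref{propBasic}(iii) their entries lie in $\A^+$, and
\[ L_{z,w} \ne 0 \iff z \le_L w, \qquad M_{z,w} \ne 0 \iff z \le_{LR} w. \]
Let $X = \{z \in W \mid z \le_L x\}$. Adding up the diagonal entries of $LM - ML = 0$
indexed by $X$ gives
\[ 0 = \sum_{z \in X} \sum_{w \in W} \bigl( L_{z,w} M_{w,z} - M_{z,w} L_{w,z} \bigr)
     = \sum_{z \in X} \sum_{w \notin X} L_{z,w} M_{w,z}. \]
Indeed, the terms with $w \in X$ cancel on exchanging $z$ and $w$, and $L_{w,z} = 0$
whenever $z \in X$ and $w \notin X$. Every summand on the right lies in $\A^+$ and must
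therefore vanish. Since $x \in X$ and $L_{x,y} M_{y,x} \ne 0$, we get $y \in X$, that is,
$y \le_L x$. Applying $\iota$ gives the statement for right $p$-cells.
\end{proof}

This proof uses only that the basis is finite and has non-negative structure constants.
It therefore applies to every two-sided cell of a finite-dimensional positively based
algebra, whereas the argument of \cite{KM} requires the cell to be idempotent.

\section{\texorpdfstring{$p$}{p}-Cells in Type \texorpdfstring{$A$}{A}}
\label{secSn}

From now on $W = S_n$ and $S = \{s_1, \dots, s_{n-1}\}$ with $s_i = (i, i+1)$.

\subsection{Star Operations and the Robinson--Schensted Correspondence}

Let $s, t \in S$ be such that $st$ has order $3$. With this pair understood, put
\[ D_s = \{w \mid \Rd(w) \cap \{s, t\} = \{s\}\}, \qquad
   D_t = \{w \mid \Rd(w) \cap \{s, t\} = \{t\}\}. \]
If $u$ is the shortest element of the coset $u \langle s, t \rangle$, then this coset meets
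$D_s$ in $\{us, uts\}$ and $D_t$ in $\{ut, ust\}$. The \emph{star operation}
$w \mapsto w^*$ is the involution of $D_s \cup D_t$ given by $us \leftrightarrow ust$ and
$ut \leftrightarrow uts$. It exchanges $D_s$ and $D_t$. In one-line notation, the star
operations are exactly the elementary Knuth moves: they act on the relative order of three
adjacent entries by $213 \leftrightarrow 231$ and $132 \leftrightarrow 312$.

\begin{lem}
\label{lemStar}
Let $x, y \in D_s$. Then $x \sim_R x^*$, and
\[ [h b_y : b_x] = [h b_{y^*} : b_{x^*}] \qquad \text{for all } h \in \heck. \]
In particular, $x \sim_L y$ implies $x^* \sim_L y^*$.
\end{lem}

\begin{proof}
Put $K = V_s \cap V_t$. By Lemma~\ref{lemDesc}, $V_s / K$ and $V_t / K$ are left
$\heck$-modules, with $\A$-bases given by the images $\bar b_w$ for $w \in D_s$ and
$w \in D_t$, respectively. Both $b_s$ and $b_t$ act on $K$ from the right as the scalar
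$v + v^{-1}$. Right multiplication by $b_t$ and by $b_s$ therefore induces homomorphisms
\[ \varphi \colon V_s / K \to V_t / K, \qquad \psi \colon V_t / K \to V_s / K. \]
The element \eqref{eqBraid} lies in both $V_s$ and $V_t$, and hence in the left ideal $K$.
For $h \in V_s$ we obtain
\[ (v + v^{-1}) (h b_t b_s - h) = h (b_s b_t b_s - b_s) \in K. \]
As $V_s / K$ is free over $\A$, this gives $\psi \varphi = \mathrm{id}$. By symmetry,
$\varphi \psi = \mathrm{id}$.

It now suffices to prove that $\varphi(\bar b_w) = \bar b_{w^*}$ for $w \in D_s$, or
equivalently that $\psi(\bar b_{w^*}) = \bar b_w$. Exchanging the roles of $(s, w, \varphi)$
and $(t, w^*, \psi)$ if necessary, we may assume $w < w^*$, so that $w^* = wt$. Call an
element \emph{positive} if all its coefficients lie in $\A^+$. Both $\varphi$ and $\psi$
preserve positivity, by Proposition~\ref{propBasic}(iii). So \eqref{eqUp} gives
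$\varphi(\bar b_w) = \bar b_{w^*} + c$ with $c$ positive, and then
\[ \bar b_w = \psi(\bar b_{w^*}) + \psi(c). \]
A basis vector is not a sum of two non-zero positive elements, as one sees by setting
$v = 1$ and adding up the coefficients. Since $\psi$ is injective, it follows that $c = 0$.
\end{proof}

Let $w \mapsto (P(w), Q(w))$ be the Robinson--Schensted bijection from $S_n$ to pairs of
standard tableaux of equal shape. We write $\sh(w)$ for this shape and $w(P, Q)$ for the
permutation with symbols $(P, Q)$. For a standard tableau $T$, let $\Dd(T)$ be the set of
all $s_i$ such that $i + 1$ lies in a lower row than $i$. We use three classical facts
(see \cite[\S4.1]{Fu}, \cite[Theorem 6]{Kn} and \cite[Fact A3.4.1]{BB}, respectively).

\begin{thm}
\label{thmRS}
For $x, y \in S_n$:
\begin{enumerate}
\item $P(x^{-1}) = Q(x)$ and $Q(x^{-1}) = P(x)$,
\item $P(x) = P(y)$ if and only if a sequence of star operations takes $x$ to $y$,
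\item $\Ld(x) = \Dd(P(x))$ and $\Rd(x) = \Dd(Q(x))$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{corKnuth}
If $P(x) = P(y)$, then $x \sim_R y$. If $Q(x) = Q(y)$, then $x \sim_L y$.
If $\sh(x) = \sh(y)$, then $x \sim_{LR} y$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thmRS}(ii) and Lemma~\ref{lemStar}, and the second
follows by taking inverses. For the third, note that $x \sim_R w(P(x), Q(y)) \sim_L y$.
\end{proof}

\subsection{Comparison with the Dominance Order}

For partitions of $n$, the \emph{dominance order} is defined by $\lambda \le \mu$ if
$\lambda_1 + \dots + \lambda_k \le \mu_1 + \dots + \mu_k$ for all $k$. Transposition
$\lambda \mapsto \lambda'$ reverses this order (see \cite[Chapter I, (1.11)]{Ma}). Let
$T^\lambda$ be the tableau of shape $\lambda$ filled with $1, \dots, n$ row by row, and
let $T_\lambda$ be the one filled column by column.

\begin{lem}
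\label{lemYoung}
Let $T$ be a standard tableau of shape $\mu$.
\begin{enumerate}
\item If $\Dd(T) \subseteq \Dd(T^\lambda)$, then $\lambda \le \mu$. If moreover
      $\lambda = \mu$, then $T = T^\lambda$.
\item If $\Dd(T) \supseteq \Dd(T_\lambda)$, then $\mu \le \lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Call the set of entries in row $k$ of $T^\lambda$ the $k$-th block. Running through a
block in increasing order, one never moves to a lower row of $T$. Thus each column of $T$
contains at most one entry of each block, so the first $k$ blocks lie in the first $k$ rows
of $T$. This gives $\lambda \le \mu$. If $\lambda = \mu$, they fill these rows for every $k$,
and so $T = T^\lambda$.

(ii) Transposing a standard tableau replaces its descent set by the complement, and it takes
$T_\lambda$ to $T^{\lambda'}$. So (i) gives $\lambda' \le \mu'$.
\end{proof}

\begin{thm}
\label{thmOrder}
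For $x, y \in S_n$ we have $x \le_{LR} y$ if and only if $\sh(x) \le \sh(y)$. In particular,
the two-sided $p$-cell preorder is independent of $p$ and equals the Kazhdan--Lusztig one.
\end{thm}

\begin{proof}
Put $\nu = \sh(x)$ and $\lambda = \sh(y)$. By Corollary~\ref{corKnuth}, we may replace $x$
and $y$ by any permutations of the same respective shapes.

Suppose that $x \le_{LR} y$, and arrange that $Q(x) = T^\nu$ and $P(y) = T_\lambda$. As $b_x$
occurs in some $h (b_y h')$, there is an element $z$ with $x \le_L z \le_R y$.
Lemma~\ref{lemDesc} and Theorem~\ref{thmRS}(iii) give
\[ \Dd(Q(z)) \subseteq \Dd(T^\nu), \qquad \Dd(P(z)) \supseteq \Dd(T_\lambda). \]
Hence $\nu \le \sh(z) \le \lambda$ by Lemma~\ref{lemYoung}.

The converse is not needed for cellularity. Suppose that $\nu \le \lambda$. Since
$\lambda' \le \nu'$, there is a semistandard tableau of shape $\nu'$ and content $\lambda'$
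(positivity of Kostka numbers, see \cite[\S2.2]{Fu}). Standardizing and transposing it yields
a standard tableau $P$ of shape $\nu$ whose descent set contains $I = \Dd(T_\lambda)$.
Choose $x$ with $P(x) = P$, and let $y$ be the longest element of $\langle I \rangle$. This $y$
has shape $\lambda$, because it is the column reading word of $T_\lambda$. As
$I \subseteq \Ld(x)$, we can write $x = yd$ with $l(x) = l(y) + l(d)$. Repeated use of
\eqref{eqUp} gives $x \le_R y$.
\end{proof}

\subsection{Construction of the Cell Datum}

We first recall \cite[Definition 1.1]{GL}.

\begin{defn}
A \emph{cell datum} $(\Lambda, \ast, M, C)$ for $\heck$ consists of a finite poset $\Lambda$,
an $\A$-linear anti-involution $\ast$ of $\heck$, finite non-empty sets $M(\lambda)$ for
$\lambda \in \Lambda$, and elements $C^\lambda_{P,Q} \in \heck$ for $P, Q \in M(\lambda)$.
These are subject to three axioms.
\begin{enumerate}[label=(C\arabic*)]
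\item The elements $C^\lambda_{P,Q}$ are distinct and form an $\A$-basis of $\heck$.
\item $(C^\lambda_{P,Q})^\ast = C^\lambda_{Q,P}$.
\item For every $h \in \heck$ there are $r_h(P', P) \in \A$, not depending on $Q$, such that
      \[ h\, C^\lambda_{P,Q} \equiv \sum_{P' \in M(\lambda)} r_h(P', P)\, C^\lambda_{P',Q}
         \pmod{\heck(< \lambda)}. \]
      Here $\heck(< \lambda)$ is spanned by the basis elements with upper index
      $\mu < \lambda$.
\end{enumerate}
\end{defn}

We take for $\Lambda$ the partitions of $n$ with the dominance order, for $\ast$ the
anti-involution $\iota$, and for $M(\lambda)$ the standard tableaux of shape $\lambda$. We set
\[ C^\lambda_{P,Q} = b_{w(P,Q)}, \qquad
   r_h(P', P) = [\, h\, C^\lambda_{P, T^\lambda} : C^\lambda_{P', T^\lambda} \,]. \]

\begin{prop}
\label{propCells}
Let $Q \in M(\lambda)$. Then $\{w(P, Q) \mid P \in M(\lambda)\}$ is a left $p$-cell, and
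\[ [\, h\, C^\lambda_{P,Q} : C^\lambda_{P',Q} \,] = r_h(P', P)
   \qquad \text{for all $h \in \heck$ and $P, P' \in M(\lambda)$.} \]
\end{prop}

\begin{proof}
By Corollary~\ref{corKnuth}, the given set lies in a left $p$-cell $\Gamma$. By
Theorem~\ref{thmOrder}, all elements of $\Gamma$ have shape $\lambda$. Fix $y \in \Gamma$, and
use Theorem~\ref{thmRS}(ii) to choose a composition $\sigma$ of star operations with
$\sigma(y) = w(P(y), T^\lambda)$.

Right descent sets are constant on left $p$-cells, by Lemma~\ref{lemDesc}. So if a left
$p$-cell meets one of the sets $D_s$, it is contained in $D_s$, and by Lemma~\ref{lemStar} the
corresponding star operation maps it into a left $p$-cell. By induction, $\sigma$ is defined on
all of $\Gamma$ and maps it into a left $p$-cell.

For $x \in \Gamma$, the permutation $\sigma(x)$ thus has $P$-symbol $P(x)$ and the same right
descent set as $\sigma(y)$. Its $Q$-symbol has shape $\lambda$ and descent set
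$\Dd(T^\lambda)$, so Lemma~\ref{lemYoung}(i) gives
\[ \sigma(x) = w(P(x), T^\lambda). \]
Since $\sigma$ is injective, $\Gamma$ contains at most one element with any given $P$-symbol.
Hence $\Gamma$ equals the given set. The formula for the coefficients follows by applying
Lemma~\ref{lemStar} to each factor of $\sigma$.
\end{proof}

We can now deduce Jensen's theorem.

\begin{thm}
\label{thmMain}
For every $n$ and every $p$, the data $(\Lambda, \ast, M, C)$ defined above form a cell datum
for the Hecke algebra of $S_n$ over $\Z[v, v^{-1}]$.
\end{thm}

\begin{proof}
Axiom (C1) holds because the Robinson--Schensted correspondence is a bijection. Axiom (C2)
follows from Proposition~\ref{propBasic}(ii) and Theorem~\ref{thmRS}(i).

For (C3), let $y = w(P, Q)$ have shape $\lambda$, and suppose that $b_x$ occurs in $h b_y$.
Then $x \le_L y$, so $\sh(x) \le \lambda$ by Theorem~\ref{thmOrder}. If $\sh(x) < \lambda$, then
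$b_x \in \heck(< \lambda)$. If $\sh(x) = \lambda$, then $x \sim_{LR} y$ by
Corollary~\ref{corKnuth}, and hence $x \sim_L y$ by Theorem~\ref{thmA}. In this case
Proposition~\ref{propCells} shows that $b_x = C^\lambda_{P',Q}$ for some $P' \in M(\lambda)$.
By the same proposition, the coefficient of each $C^\lambda_{P',Q}$ in $h b_y$ is
$r_h(P', P)$, which proves (C3).
\end{proof}

\end{document}
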